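\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\sB{\mathsf{B}}
\newcommand\sM{\mathsf{M}}
\newcommand\sS{\mathsf{S}}
\newcommand\sh{\mathsf{h}}
\newcommand\os{\omega_{\rm s}}
\newcommand\of{\omega_{\rm f}}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Splitting schemes for Born--Oppenheimer dynamics]
{Iteration-free splitting schemes of arbitrary order for Born--Oppenheimer
molecular dynamics: long-time stability and convergence analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Born--Oppenheimer molecular dynamics, the nuclei are coupled to latent
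variables which minimize the energy at every instant. Enforcing this constraint
takes an inner iteration at each time step, and the reversible schemes that
dispense with it are of second order. For every $r\ge1$ and every condition
number of the constraint, we construct an explicit, time-reversible and
symplectic scheme of order $2r$ which evaluates the gradient of the energy once
per step. With time step $\tau$, the physical energy and the constraint are
preserved up to $O(\tau^{2r})$ over times of order $\tau^{1-2r}$, and over any
negative power of $\tau$ for suitable starting values. No non-resonance
condition is needed.

\smallskip\noindent
\emph{Keywords:} Born--Oppenheimer dynamics, Car--Parrinello method, extended
Lagrangian, time-splitting schemes, long-time energy conservation.
\end{abstract}
\maketitle

\section{Introduction}

Many models of molecular simulation couple Newton's equations for the nuclei
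with a large set of latent variables, which must minimize the energy at every
instant. Examples are the electronic state in Born--Oppenheimer dynamics, the
induced dipoles of polarizable force fields and the charges of charge
equilibration models. The self-consistent iteration that enforces this
constraint usually dominates the cost of a time step.

A natural remedy is to extrapolate the latent variables and stop the iteration
early. This breaks time reversibility and makes the energy drift (see, e.g.,
\cite{PF,HH}). Kolafa's predictor-corrector \cite{Kolafa} (see also \cite{KKMP})
needs a single iteration and reduces the drift, but it is of second order and
only approximately reversible. Recursions that track a moving minimizer to high
order with one gradient per step are known in online optimization \cite{BCZ},
but they are dissipative. Exact reversibility is obtained by giving the latent
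variables a dynamics of their own, as in the Car--Parrinello method \cite{CP}
and in extended Lagrangian methods \cite{NTC,N08,ANH}. Longer extrapolations and
higher-order integrators have been explored in this framework \cite{NTC,Odell},
and shadow potentials reproduce the potential energy to formal fourth order
\cite{N17}. Without inner iterations, however, the reversible schemes known to
be stable for arbitrary conditioning violate the constraint by $O(\tau^2)$,
where $\tau$ is the time step.

The mathematical theory is more limited still. Bornemann and Sch\"utte \cite{BS}
proved that Car--Parrinello dynamics converges on bounded time intervals, and
Lin, Lu and Shao \cite{LLS} analyzed the time-reversible method in the linear
response regime. For energies that are quadratic in the latent variables, An,
Lin and Lindsey \cite{ALL} obtained the sharp error $O(\varepsilon)$ in the
fictitious mass $\varepsilon\sim\tau^2$ when there is one latent variable, and
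$O(\sqrt\varepsilon)$ when there are several. As far as we know, two questions
have remained open. Can a reversible scheme without inner iterations have order
higher than two, whatever the conditioning of the constraint? Can one prove,
even at second order, that the physical energy does not drift on long time
intervals?

This paper answers both questions positively. We start from the splitting
principle that Annese, Fern\'andez and Gastaldi \cite{AFG}, following
\cite{F13}, apply to a fluid coupled with an immersed thin-walled solid. Only a
cheap part of the coupling operator is kept implicit. The expensive part is
evaluated at an extrapolated state, and one correction follows. The scheme is
then read as the strongly coupled one with a constraint perturbed by the
extrapolation defect, and the energy is augmented so as to control this defect.
In \cite{AFG}, raising the extrapolation order from one to two already costs a
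stability restriction. Here we reach every order by taking the weights of the
correction from a Chebyshev polynomial. The result is the Verlet scheme for a
Lagrangian with \emph{indefinite} kinetic energy, in which oscillations of
positive and of negative energy never share a frequency. The defect is then
controlled by a positive, almost conserved action, also when eigenvalues of the
Hessian cross or resonate.

Several tools come from elsewhere. Chebyshev polynomials are a classical means
of stabilizing leapfrog schemes \cite{CHS}. We use Krein's notion of signature
\cite{YS}, almost invariant slow manifolds \cite{GL,KW}, a discrete analogue of
the iterated projections of adiabatic theory \cite{Nenciu}, and Hairer and
Lubich's modified energy for symmetric multistep methods \cite{HL}.

Section~\ref{se:pb} states the coupled problem and Section~\ref{se:meth} derives
the schemes. Long-time stability (Theorem~\ref{th:stab}) and convergence
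(Theorem~\ref{th:err}) are proved in Section~\ref{se:anal}.
Section~\ref{se:ex} works out an example.

\section{Problem setting and Hamiltonian formulation}\label{se:pb}

Let $q\in\R^d$ denote the mass-weighted positions of the nuclei, $x\in\R^m$ the
latent variables and $E(q,x)$ the potential energy. Smooth means $C^\infty$.
We assume that there are an open set $U\subset\R^d$ and a smooth map
$\chi:U\to\R^m$ such that $E$ is smooth near the graph of $\chi$ and, for all
$q\in U$,
\begin{equation}\label{eq:hyp}
\nabla_xE(q,\chi(q))=0,\qquad
\kappa^{-1}D\le A(q):=\nabla_x^2E(q,\chi(q))\le D .
\end{equation}
Here $D$ is a fixed symmetric positive definite matrix which is cheap to invert,
for instance a diagonal one. The constant $\kappa\ge1$ is arbitrary.

\begin{problem}\label{pb}
Given $(q_0,p_0)\in U\times\R^d$, find $q(t)\in U$ and $x(t)\in\R^m$ such that:
\begin{itemize}
\item \textbf{Nuclear sub-problem}: $\ddot q=-\nabla_qE(q,x)$.
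\item \textbf{Latent sub-problem}: $\nabla_xE(q,x)=0$, on the branch $x=\chi(q)$.
\item \textbf{Initial conditions}: $q(0)=q_0$, $\dot q(0)=p_0$.
\end{itemize}
\end{problem}

\begin{remark}
In polarizable force fields $E$ is quadratic in $x$. In Hartree--Fock and
Kohn--Sham models with a finite orthonormal basis, the density matrix ranges
over a compact submanifold of $\R^m$. If $\pi$ is the nearest-point projection
onto it, the energy $E(q,\pi(x))+\frac12|x-\pi(x)|^2$ has a positive definite
Hessian at every nondegenerate minimizer. Smooth models of this kind are
therefore covered as well.
\end{remark}

Set $V(q):=E(q,\chi(q))$, so that $\nabla V(q)=\nabla_qE(q,\chi(q))$.
Problem~\ref{pb} is then the Hamiltonian system with energy
\[
H(q,p):=\tfrac12|p|^2+V(q).
\]
We denote its flow by $\Theta_t$ and put $H_0:=H(q_0,p_0)$. We assume that the
motion is confined by its energy: there is a compact set
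$\cK\subset U\times\R^d$ with
\begin{equation}\label{eq:conf}
(q_0,p_0)\in\operatorname{int}\cK,\qquad H>H_0\ \text{ on }\partial\cK .
\end{equation}
The solution thus stays in $\cK$ for all times.

\section{Numerical methods}\label{se:meth}

We fix an integer $r\ge1$ and set $t_n=n\tau$. For a sequence $v^n$ we write
\[
Zv^n:=-v^{n+1}+2v^n-v^{n-1}.
\]
The operator $Z$ multiplies $e^{in\theta}$ by $z=2-2\cos\theta$. We shall need
the series
\[
s(z):=\frac z{\theta^2}=\sum_{k\ge0}s_kz^k=1-\frac z{12}-\frac{z^2}{240}-\cdots .
\]

\subsection{Strongly coupled scheme}
For $1\le j\le r-1$, let $z_j:=2+2j/r\in(2,4)$. Let the numbers $\gamma_j$ solve
the Vandermonde system $\sum_j\gamma_jz_j^{-k}=-s_k$, $1\le k\le r-1$. This
means that
\begin{equation}\label{eq:rho}
\varrho(z):=1+\sum_j\frac{\gamma_jz}{z-z_j}=s(z)+O(z^r).
\end{equation}
Any index $j$ with $\gamma_j=0$ is discarded. The nuclei are advanced by
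\begin{equation}\label{eq:nuc}
\left\{\begin{aligned}
&q^n=Q^n+\tau\textstyle\sum_j\gamma_jY_j^n,\qquad f^n=\nabla_qE(q^n,x^n),\\
&ZQ^n=\tau^2f^n,\qquad ZY_j^n=z_jY_j^n+\tau f^n .
\end{aligned}\right.
\end{equation}
This is an explicit symmetric multistep method written in partial fractions. For
$r=1$ it is the Verlet scheme. The velocity $p^n$, $n\ge r$, is needed only for
output. It is defined by the central difference formula of order $2r$ on
$q^{n-r},\dots,q^{n+r}$.

\begin{algo}\label{al:strong}
For $n\ge0$, compute $q^n$, solve the latent sub-problem for $x^n=\chi(q^n)$,
and obtain $Q^{n+1}$, $Y_j^{n+1}$ from \eqref{eq:nuc}.
\end{algo}

Schemes of this type conserve $H$ well over long times \cite{HL}, but every step
contains a full minimization.

\subsection{Splitting schemes}
The simplest splitting uses the extrapolation of order $2r$,
\[
x^{n*}:=\sum_{i=1}^{2r}(-1)^{i+1}\binom{2r}{i}x^{n-i}.
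\]
It treats $Dx$ implicitly and evaluates the remainder $\nabla_xE-Dx$ at $x^{n*}$.

\begin{algo}\label{al:naive}
Proceed as in Algorithm~\ref{al:strong}, with
$x^n=x^{n*}-D^{-1}\nabla_xE(q^n,x^{n*})$.
\end{algo}

\begin{remark}
Algorithm~\ref{al:naive} is irreversible and, in general, unstable. Freeze $q$,
linearize, and let $\mu<1$ be an eigenvalue of $D^{-1}A$. The error equation has
the solution $\zeta^{-n}$, where $\zeta=1-\beta e^{i\pi/(2r)}$ and
$\beta=(\mu/(1-\mu))^{1/(2r)}$. It grows if $\beta<2\cos(\pi/(2r))$, which is
the case for all $r\ge2$ as soon as $\mu<4/5$.
\end{remark}

We keep the extrapolation and change the correction, which becomes a symmetric
combination of past residuals (see Lemma~\ref{le:struct}). With $T_r$ the
Chebyshev polynomial of degree $r$, its weights $h_1,\dots,h_r$ are defined by
\begin{equation}\label{eq:h}
h(z):=\kappa\Big[1-T_r\Big(1-\frac2{\kappa r^2z}\Big)\Big]=\sum_{k=1}^rh_kz^{-k}.
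\end{equation}
In particular, $h_1=2$ and
$h_r=(-1)^{r+1}\frac\kappa2\big(\frac4{\kappa r^2}\big)^r\ne0$. The history is
stored in vectors $X_1,\dots,X_r\in\R^m$, and we set $X_{r+1}:=0$.

\begin{algo}\label{al:split}
Let $Q^n$, $Y_j^n$, $X_k^n$ be given for $n=-1,0$. For $n\ge0$:
\begin{description}
\item[Step 1] Set $q^n=Q^n+\tau\sum_j\gamma_jY_j^n$ and $x^n=X_1^n$, and evaluate
\[
f^n=\nabla_qE(q^n,x^n),\qquad g^n=D^{-1}\nabla_xE(q^n,x^n).
\]
\item[Step 2] Advance the latent variables:
\begin{equation}\label{eq:lat}
X_k^{n+1}=2X_k^n-X_k^{n-1}-X_{k+1}^n-h_kg^n,\qquad 1\le k\le r .
\end{equation}
\item[Step 3] Obtain $Q^{n+1}$ and $Y_j^{n+1}$ from \eqref{eq:nuc}.
\end{description}
\end{algo}

A step costs one evaluation of $\nabla E$, one solve with $D$ and $O(r)$ vector
updates. For $r=1$ we recover the Verlet discretization of Car--Parrinello
dynamics with fictitious mass $\tau^2D/2$.

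The \emph{standard starting values} are, for $n=-1,0$,
\begin{equation}\label{eq:start}
\begin{gathered}
X_k^n=Z^{k-1}x(t_n),\qquad
Y_j^n=-\tau\sum_{i=0}^{r-1}z_j^{-i-1}Z^i\nabla V(q(t_n)),\\
Q^n=q(t_n)-\tau\sum_j\gamma_jY_j^n .
\end{gathered}
\end{equation}
They use the solution of Problem~\ref{pb} at the $2r$ times
$t_{-r},\dots,t_{r-1}$. Approximations with error $O(\tau^{2r+1})$ serve equally
well.

\section{Numerical analysis of Algorithm~\ref{al:split}}\label{se:anal}

Replacing $x$ by $D^{1/2}x$ and $X_k$ by $D^{1/2}X_k$, we assume from now on
that $D=I$. Constants may depend on the data of Section~\ref{se:pb} and on $r$,
but never on $\tau$ or $n$.

\subsection{Energy stability analysis}
We collect the $Y_j$ and the $X_k$ in one vector $W$. The state at level $n$
consists of a slow and a fast part,
\[
y=(Q,P):=\big(Q^n,(Q^n-Q^{n-1})/\tau\big),\qquad u=(W,W^-):=(W^n,W^{n-1}).
\]
One step of Algorithm~\ref{al:split} is the map
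\begin{equation}\label{eq:map}
y'=y+\tau a(y,u,\tau),\qquad u'=G(y,u,\tau):=(2W-W^--F,\;W),
\end{equation}
where $a=(P-\tau f,-f)$ and $F$ has the components $z_jY_j+\tau f$ and
$X_{k+1}+h_kg$. Both $a$ and $G$ are smooth, also at $\tau=0$.

Let $\sS$ be the $r\times r$ shift matrix, $(\sS X)_k=X_{k+1}$, and let
$\sh=(h_1,\dots,h_r)^\top$. Let $\sB=(h_{i+j-1})_{i,j=1}^r$, with $h_k=0$ for
$k>r$. This matrix is symmetric, and it is invertible because $h_r\ne0$. We set
\[
\sM:=\sB^{-1},\qquad \cM:=\operatorname{diag}\big((\gamma_jI_d)_j,\ \sM\otimes I_m\big),
\]
and we introduce the skew-symmetric bilinear forms
\[
\os(y_1,y_2):=Q_1\cdot P_2-P_1\cdot Q_2,\qquad
\of(u_1,u_2):=W_1^-\cdot\cM W_2-W_1\cdot\cM W_2^- .
\]
The first identity below is the counterpart of \cite[Lemma~3]{AFG}. It shows
that the constraint $g^n=0$ of Algorithm~\ref{al:strong} is perturbed by the
extrapolation defect.

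\begin{lem}\label{le:struct}
The iterates of Algorithm~\ref{al:split} satisfy, for $n\ge r-1$,
\begin{equation}\label{eq:pert}
\sum_{k=1}^rh_kZ^{r-k}g^n=Z^rx^n=(-1)^r\big(x^{n+r}-x^{(n+r)*}\big).
\end{equation}
The recursion is invariant under $n\mapsto-n$, and the map \eqref{eq:map}
preserves the symplectic form $\os+\tau\of$.
\end{lem}

\begin{proof}
Equation \eqref{eq:lat} reads $ZX_k=X_{k+1}+h_kg$. Applying $Z^{r-k}$ and
summing over $k$ gives the first equality in \eqref{eq:pert}. The second is the
binomial formula. Reversibility follows from the symmetry of $Z$.

The matrix $\sS\sB=(h_{i+j})$ is symmetric, hence so is
$\sM\sS=\sM(\sS\sB)\sM$. Moreover $\sM\sh=e_1$. Therefore \eqref{eq:nuc} and
\eqref{eq:lat} are the Verlet scheme $M_\tau Z\xi^n=\tau^2\nabla\mathcal U(\xi^n)$
for $\xi=(Q,W)$, with $M_\tau=\operatorname{diag}(I,\tau^2\cM)$ and
\[
\mathcal U=E\Big(Q+\tau\sum_j\gamma_jY_j,X_1\Big)
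+\frac12\sum_j\gamma_jz_j|Y_j|^2+\frac12X\cdot(\sM\sS\otimes I)X .
\]
Let $\xi_1,\xi_2$ solve the linearized recursion. Since $\nabla^2\mathcal U$ is
symmetric, the quantity
$\xi_1^{n-1}\cdot M_\tau\xi_2^n-\xi_1^n\cdot M_\tau\xi_2^{n-1}$ does not depend
on $n$. It equals $\tau(\os+\tau\of)$ evaluated on the two solutions.
\end{proof}

\begin{remark}
We have
\begin{equation}\label{eq:real}
h(z)=e_1\cdot(z-\sS)^{-1}\sh=e_1\cdot(z\sM-\sM\sS)^{-1}e_1 .
\end{equation}
The inverse of a symmetric pencil with definite leading matrix has only simple
poles, whereas order $2r$ requires a pole of order $r$ at $z=0$. An indefinite
fictitious mass is thus unavoidable for $r\ge2$ in a scheme of this form, and
the extended energy gives no bound on the solution.
\end{remark}

For $\tau=0$, the map $G(y,\cdot,0)$ has the fixed point $u_0(y)$ given by
$Y_j=0$ and $X=(\chi(Q),0,\dots,0)$ at both time levels. Let
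$G_0(y):=\partial_uG(y,u_0(y),0)$. The choice \eqref{eq:h} is made for the sake
of the following result.

\begin{lem}\label{le:spec}
The matrix $G_0(y)-I$ is invertible. There is a real matrix $J_0(y)$, smooth in
$y$, which commutes with every matrix that commutes with $G_0(y)$, and such that
\[
J_0^2=-I,\qquad \of(v,J_0v)>0\quad\text{for all real }v\ne0 .
\]
\end{lem}

\begin{proof}
Let $\mu\in[1/\kappa,1]$ and put $\sigma=1-2/(\kappa r^2z)$. The equation
$\mu h(z)=1$ reads
\[
T_r(\sigma)=1-1/(\kappa\mu)\in[0,1-1/\kappa].
\]
It has $r$ simple roots $\sigma\in(-1,1)$, hence $r$ simple roots $z>0$. From
$1-T_r(\sigma)\le r^2(1-\sigma)$ we get $1\le h(z)\le2/z$, so that $z\le2$. As
$\mu$ varies, these roots fill a compact set $\Sigma_0\subset(0,2]$ on which
$h'\ne0$. On the compact set $\Sigma:=\Sigma_0\cup\{z_j\}\subset(0,4)$ we define
\[
\varsigma(z):=-\operatorname{sign}h'(z)\quad(z\in\Sigma_0),\qquad
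\varsigma(z_j):=\operatorname{sign}\gamma_j .
\]
This function is locally constant, since $z_j>2$.

We have $G_0(W,W^-)=(2W-W^--F_0W,W)$, where
\[
F_0=\operatorname{diag}\big((z_jI_d)_j,\ \sS\otimes I+\sh e_1^\top\otimes A(Q)\big).
\]
In an orthonormal eigenbasis of $A(Q)$, the last block splits into the matrices
$\sS+\mu\sh e_1^\top$, with $\mu\in[1/\kappa,1]$ by \eqref{eq:hyp}. Such a
matrix has the characteristic polynomial $z^r(1-\mu h(z))$, and so it has $r$
distinct eigenvalues in $\Sigma_0$. Its eigenvectors $w=(z-\sS)^{-1}\sh$ are
$\sM$-orthogonal, because $\sM\sS+\mu e_1e_1^\top$ is symmetric.
Differentiating \eqref{eq:real} gives $w\cdot\sM w=-h'(z)$. Hence $F_0$ has a
real $\cM$-orthogonal eigenbasis $(w_l)$, with eigenvalues
$2-2\cos\theta_l\in\Sigma$, $0<\theta_l<\pi$, and
\[
\operatorname{sign}(w_l\cdot\cM w_l)=\varsigma(2-2\cos\theta_l).
\]

The vectors $v_l=(w_l,e^{-i\theta_l}w_l)$ and their conjugates form an
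eigenbasis of $G_0$, with eigenvalues $e^{\pm i\theta_l}\ne1$. These eigenvalues
lie in the compact set
$\{e^{\pm i\theta}:0<\theta<\pi,\ 2-2\cos\theta\in\Sigma\}$, which does not
depend on $y$. On this set let
\[
\psi(e^{\pm i\theta}):=\mp i\,\varsigma(2-2\cos\theta).
\]
The function $\psi$ extends to a locally constant, hence holomorphic, function
on a neighborhood. By Cauchy's formula, $J_0:=\psi(G_0)$ is smooth in $y$ and
has the stated commutation property. It is real because
$\psi(\bar\lambda)=\overline{\psi(\lambda)}$, and $J_0^2=-I$ because
$\psi^2=-1$.

Finally, $\of(v_l,\bar v_l)=-2i\sin\theta_l\;w_l\cdot\cM w_l$, and $\of$
vanishes on pairs of basis vectors with different indices. For
$v=\sum_l(c_lv_l+\bar c_l\bar v_l)$ we obtain
\[
\of(v,J_0v)=4\sum_l|c_l|^2\sin\theta_l\,|w_l\cdot\cM w_l| .\qedhere
\]
\end{proof}

In the next lemmas, functions of $(y,\tau)$ are smooth on a neighborhood of
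$(U\times\R^d)\times\{0\}$, and we often omit the argument $\tau$. We write
$v\simeq w$ if $v$ and $w$ have the same Taylor series in $\tau$ at $\tau=0$.
Then $v-w$ and its derivatives are $O(\tau^K)$ for every $K$, uniformly on
compact sets. By Borel's lemma, every formal series in $\tau$ with smooth
coefficients is the Taylor series of such a function. It is therefore enough to
construct formal series. Maps of the form $\mathrm{id}+O(\tau)$ are inverted
near $\cK$, for small $\tau$, without further comment.

\begin{lem}\label{le:slow}
There is a function $\hat u(y,\tau)$ with $\hat u(y,0)=u_0(y)$ such that
\begin{equation}\label{eq:inv}
G(y,\hat u(y),\tau)\simeq\hat u(\varphi(y)),\qquad
\text{where }\ \varphi(y):=y+\tau a(y,\hat u(y),\tau).
\end{equation}
Let a hat denote the value of a quantity at the state $(y,\hat u(y))$. There are
functions $\hat p$ and $H_\tau$ such that
$\Psi:=(\hat q,\hat p)=\mathrm{id}+O(\tau)$ and
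\begin{gather}
\hat x=\chi(\hat q)+O(\tau^{2r}),\qquad
\Psi\circ\varphi=\Theta_\tau\circ\Psi+O(\tau^{2r+1}),\label{eq:cons}\\
H_\tau\circ\varphi\simeq H_\tau,\qquad H_\tau=H\circ\Psi+O(\tau^{2r}).\label{eq:modH}
\end{gather}
\end{lem}

\begin{proof}
Insert $\hat u=\sum_k\tau^ku_k$ into \eqref{eq:inv}. For $k\ge1$, the
coefficient of $\tau^k$ expresses $(G_0-I)u_k$ in terms of $u_0,\dots,u_{k-1}$
and their derivatives. By Lemma~\ref{le:spec}, this determines all the $u_k$.

Since $\varphi=\mathrm{id}+O(\tau)$, it is the time-$\tau$ flow of a formal
vector field (see \cite[Section~IX.1]{HLW}). If $\cD$ is the derivative along
this field, then $v\circ\varphi^{\pm1}\simeq e^{\pm\tau\cD}v$ for every $v$. We
let $Z$ act on functions by $Zv=2v-v\circ\varphi-v\circ\varphi^{-1}$. As formal
series,
\[
Z=2-2\cosh(\tau\cD)=-\tau^2\cD^2s(Z).
\]
By \eqref{eq:map} and \eqref{eq:inv}, we have $Q\circ\varphi^{-1}=Q-\tau P$ and
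$\hat W\circ\varphi^{-1}\simeq\hat W^-$. It follows that
\begin{equation}\label{eq:formal}
ZQ\simeq\tau^2\hat f,\qquad \hat Y_j\simeq\tau(Z-z_j)^{-1}\hat f,\qquad
Z\hat X_k\simeq\hat X_{k+1}+h_k\hat g .
\end{equation}
Hence $Z\hat q\simeq\tau^2\varrho(Z)\hat f$ and, as in \eqref{eq:pert},
$Z^r\hat x\simeq\sum_kh_kZ^{r-k}\hat g$. Since $\varrho(0)=1$ and $h_r\ne0$,
these relations can be solved for $\hat f$ and $\hat g$. In view of
\eqref{eq:rho}, there are real constants $c_k$, $d_k$, with $d_r=(-1)^r/h_r$,
such that
\begin{equation}\label{eq:modeq}
\hat f\simeq-\cD^2\hat q-\sum_{k\ge r}c_k\tau^{2k}\cD^{2k+2}\hat q,\qquad
\hat g\simeq\sum_{k\ge r}d_k\tau^{2k}\cD^{2k}\hat x .
\end{equation}

As $\hat x-\chi(\hat q)=O(\tau)$, we have
$\hat g=(A(Q)+O(\tau))(\hat x-\chi(\hat q))$. This proves the first relation in
\eqref{eq:cons}. Put $\hat p:=\cD\hat q=P+O(\tau)$. Then
$\cD\hat p=-\nabla V(\hat q)+O(\tau^{2r})$. By induction,
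\[
\cD^k\Psi=(\partial_t^k\Theta_t|_{t=0})\circ\Psi+O(\tau^{2r}),\qquad k\ge1 .
\]
Summing with the weights $\tau^k/k!$ gives the second relation in
\eqref{eq:cons}.

For every $v$ and every $k\ge1$,
\[
\cD v\cdot\cD^{2k}v=\cD\Big(\sum_{i=1}^{k-1}(-1)^{i-1}\cD^iv\cdot\cD^{2k-i}v
+\frac{(-1)^{k-1}}2|\cD^kv|^2\Big).
\]
We insert \eqref{eq:modeq} into
$\cD E(\hat q,\hat x)=\hat f\cdot\cD\hat q+\hat g\cdot\cD\hat x$ and apply this
identity to each term. We obtain $\cD H_\tau\simeq0$ for a series
$H_\tau=\frac12|\hat p|^2+E(\hat q,\hat x)+O(\tau^{2r})$. Together with
\eqref{eq:cons}, this yields \eqref{eq:modH}.
\end{proof}

We now control the distance $\eta:=u-\hat u(y)$ from the slow manifold. We set
\[
\nu:=\tau\ \text{ if $E$ is quadratic in $x$},\qquad \nu:=1\ \text{ otherwise}.
\]

\begin{lem}\label{le:action}
There are a smooth matrix $R(y,\tau)$ and a smooth family of quadratic forms
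$\|\cdot\|_y^2$, uniformly positive definite near $\cK$ for small $\tau$, with
the following property. Put $\tilde y:=y-\tau R(y)\eta$. For every $K$, for
$y\in\cK$ and for $\tau$ and $|\eta|$ small, one step of \eqref{eq:map} satisfies
\begin{align}
\|\eta'\|_{y'}&\le\|\eta\|_y+C_K(\nu|\eta|^2+\tau^K),\label{eq:eta}\\
|\tilde y'-\varphi(\tilde y)|&\le C_K(\tau|\eta|^2+\tau^K).\label{eq:yt}
\end{align}
\end{lem}

\begin{proof}
Taylor expansion in $\eta$ and \eqref{eq:inv} give
\begin{equation}\label{eq:taylor}
y'=\varphi(y)+\tau\Gamma(y)\eta+O(\tau|\eta|^2),\qquad
\eta'=L(y)\eta+O(\nu|\eta|^2+\tau^K).
\end{equation}
Here $\Gamma=\partial_ua$ and
$L=\partial_uG-\tau(\partial_y\hat u\circ\varphi)\Gamma=G_0+O(\tau)$, the
derivatives of $a$ and $G$ being taken at $(y,\hat u(y),\tau)$. The factor $\nu$
appears because $G(y,\cdot,0)$ is affine when $E$ is quadratic in $x$.

\emph{Step 1: decoupling.} We determine $R=\sum_k\tau^kR_k$ from
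\begin{equation}\label{eq:R}
(R\circ\varphi)L\simeq(\partial_y\varphi)R+\Gamma .
\end{equation}
The coefficient of $\tau^k$ expresses $R_k(G_0-I)$ in terms of
$R_0,\dots,R_{k-1}$, so that a solution exists. By \eqref{eq:taylor} and
\eqref{eq:R},
\[
\tilde y'=\varphi(y)-\tau(\partial_y\varphi)R\eta+O(\tau|\eta|^2+\tau^K),
\]
which is \eqref{eq:yt}.

\emph{Step 2: an invariant skew form.} In the coordinates $(y,\eta)$, the form
$\os+\tau\of$ has coefficients that depend on $y$ only. On the tangent vectors
$(\tau Rv,v)$ and $(\tau Rw,w)$, it takes the value $\tau\omega_y(v,w)$, where
\[
\omega_y(v,w):=\tau\os(Rv,Rw)
+\of\big(v+\tau(\partial_y\hat u)Rv,\ w+\tau(\partial_y\hat u)Rw\big).
\]
In the same coordinates, \eqref{eq:inv} shows that the Jacobian of
\eqref{eq:map} at $(y,0)$ is
\[
\simeq\begin{pmatrix}\partial_y\varphi&\tau\Gamma\\0&L\end{pmatrix}.
\]
By \eqref{eq:R}, it maps $(\tau Rv,v)$ to a vector
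$\simeq(\tau(R\circ\varphi)Lv,Lv)$. Lemma~\ref{le:struct} therefore gives
\begin{equation}\label{eq:om}
\omega_{\varphi(y)}(Lv,Lw)\simeq\omega_y(v,w).
\end{equation}

\emph{Step 3: an invariant complex structure.} We construct a real series
$J=J_0+O(\tau)$ with $J^2=-I$ and
\begin{equation}\label{eq:J}
(J\circ\varphi)L\simeq LJ .
\end{equation}
Suppose that $J=J_0+O(\tau)$, that $J^2=-I$, and that for some $k\ge1$
\[
\Delta:=(J\circ\varphi)L-LJ=\tau^k\Delta_k+O(\tau^{k+1}).
\]
This holds for $J=J_0$ and $k=1$. From $J^2=-I$ we get
$(J\circ\varphi)\Delta+\Delta J=0$. Hence $\Delta_k(y)$ belongs to the space
$\mathcal A_y$ of real matrices that anticommute with $J_0(y)$. These spaces
depend smoothly on $y$, being the ranges of the projections
$\Lambda\mapsto\frac12(\Lambda+J_0\Lambda J_0)$.

The map $\Lambda\mapsto\Lambda G_0-G_0\Lambda$ sends $\mathcal A_y$ into itself.
By Lemma~\ref{le:spec}, an element of its kernel both commutes and anticommutes
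with $J_0$, and so it is zero. There is thus a unique
$\Lambda(y)\in\mathcal A_y$, smooth in $y$, with
$\Lambda G_0-G_0\Lambda=-\Delta_k$. The matrix $\Xi:=\frac12J_0\Lambda$
satisfies $\Xi J_0-J_0\Xi=\Lambda$. We replace $J$ by
\[
e^{\tau^k\Xi}Je^{-\tau^k\Xi}=J+\tau^k\Lambda+O(\tau^{k+1}).
\]
This keeps $J^2=-I$, leaves the coefficients of order less than $k$ unchanged,
and makes $\Delta=O(\tau^{k+1})$. Induction on $k$ proves \eqref{eq:J}.

\emph{Step 4: the action.} Set $\|v\|_y^2:=\omega_y(v,J(y)v)$. At $\tau=0$ this
is $\of(v,J_0v)$. By Lemma~\ref{le:spec} and compactness, it is uniformly
positive definite near $\cK$ for small $\tau$. By \eqref{eq:om} and
\eqref{eq:J},
\[
\|Lv\|_{\varphi(y)}^2\simeq\|v\|_y^2 .
\]
Moreover $|y'-\varphi(y)|\le C\tau|\eta|$, so that
$\|\cdot\|_{y'}\le(1+C\tau|\eta|)\|\cdot\|_{\varphi(y)}$. Since $\tau\le\nu$,
the estimate \eqref{eq:eta} follows from \eqref{eq:taylor}.
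\end{proof}

We call starting values \emph{$\delta$-admissible} if, with a constant $C_0$
independent of $\tau$,
\begin{equation}\label{eq:adm}
|\Psi(y^0)-(q_0,p_0)|\le C_0\tau^{2r},\qquad |\eta^0|\le\delta .
\end{equation}

\begin{lem}\label{le:start}
The values \eqref{eq:start} are $\delta$-admissible with $\delta=C\tau^{2r}$.
Suppose that their fast part $u^0$ is replaced by the Taylor polynomial
$\sum_{k\le N}\tau^ku_k(y^0)$ of $\hat u$. Then they are $\tau^N$-admissible for
small $\tau$.
\end{lem}

\begin{proof}
Let $y_*:=\Psi^{-1}(q_0,p_0)$. By \eqref{eq:cons}, at the points
$\varphi^n(y_*)$ with $|n|\le r$ we have
\[
\hat q=q(t_n)+O(\tau^{2r+1}),\quad \hat x=x(t_n)+O(\tau^{2r}),\quad
\hat f=\nabla V(q(t_n))+O(\tau^{2r}).
\]
Since $\hat g=O(\tau^{2r})$, the relations \eqref{eq:formal} give
\[
\hat X_k=Z^{k-1}\hat x+O(\tau^{2r}),\qquad
\hat Y_j=-\tau\sum_{i=0}^{r-1}z_j^{-i-1}Z^i\hat f+O(\tau^{2r+1}).
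\]
Comparing with \eqref{eq:start}, we find for $n=-1,0$ that
\[
W^n=\hat W(\varphi^n(y_*))+O(\tau^{2r}),\qquad
Q^n=Q(\varphi^n(y_*))+O(\tau^{2r+1}).
\]
Hence $(y^0,u^0)=(y_*,\hat u(y_*))+O(\tau^{2r})$, which implies \eqref{eq:adm}.
In the second case $y^0$ is unchanged and $\eta^0=O(\tau^{N+1})$.
\end{proof}

We can now state the main stability result. Here and below, estimates that
involve $p^n$ are meant for $n\ge r$.

\begin{thm}\label{th:stab}
Assume \eqref{eq:hyp} and \eqref{eq:conf}, and let $N\ge1$ and $C_0>0$. There
are $\tau_0,\delta_0,c,C>0$ with the following property. Let $\tau\le\tau_0$ and
$\tau^N\le\delta\le\delta_0$, and let the starting values be
$\delta$-admissible. Then, for $n\le c/(\nu\delta)$, Algorithm~\ref{al:split} is
well defined and
\begin{equation}\label{eq:main}
|H(q^n,p^n)-H_0|+|x^n-\chi(q^n)|\le C(\tau^{2r}+\delta).
\end{equation}
In particular, the left-hand side is $O(\tau^{2r})$ on the following intervals.
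\begin{itemize}
\item Standard starting values: $t_n\le c\,\tau^{1-2r}$, and
$t_n\le c\,\tau^{-2r}$ if $E$ is quadratic in $x$.
\item Modified starting values of Lemma~\ref{le:start}, with any $N\ge2r$:
$t_n\le c\,\tau^{1-N}$.
\end{itemize}
\end{thm}

\begin{proof}
We use Lemma~\ref{le:action} with $K=2N+1$, so that
$\tau^K\le\tau\delta^2\le\nu\delta^2$. Let $C_1$ be such that
$\|v\|_y\le C_1|v|$ near $\cK$. We claim that, if $c$, $\tau_0$ and $\delta_0$
are small,
\begin{equation}\label{eq:ind}
y^n\in\cK,\qquad\|\eta^n\|_{y^n}\le2C_1\delta
\qquad\text{for }n\le 2c/(\nu\delta).
\end{equation}
For $n=0$ this follows from \eqref{eq:conf} and \eqref{eq:adm}. Assume that it
holds up to some $n$ with $n+1\le2c/(\nu\delta)$. By \eqref{eq:eta},
\[
\|\eta^{n+1}\|_{y^{n+1}}\le C_1\delta+C(n+1)\nu\delta^2\le2C_1\delta .
\]
By \eqref{eq:yt}, for $k\le n$,
\begin{equation}\label{eq:step}
\tilde y^{k+1}=\varphi(\tilde y^k)+O(\tau\delta^2).
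\end{equation}
With \eqref{eq:modH}, this gives
$|H_\tau(\tilde y^n)-H_\tau(\tilde y^0)|\le Cn\tau\delta^2\le C\delta$. Using
\eqref{eq:modH} again, and \eqref{eq:adm}, we get
\begin{equation}\label{eq:Hb}
|H(\Psi(\tilde y^n))-H_0|\le C(\tau^{2r}+\delta).
\end{equation}
Thus $H(y^n)=H_0+O(\tau+\delta)$. By \eqref{eq:conf}, the distance from $y^n$ to
$\partial\cK$ is bounded below by a positive constant. As
$|y^{n+1}-y^n|\le C\tau$, we conclude that $y^{n+1}\in\cK$. This proves
\eqref{eq:ind}, and \eqref{eq:step}--\eqref{eq:Hb} along with it.

Now let $n\le c/(\nu\delta)$. For small $\delta_0$, the index $n+r$ is still in
the range of \eqref{eq:ind}. The fast variables enter $q$ with a factor $\tau$,
and $y^n-\tilde y^n=O(\tau\delta)$. Hence
\begin{equation}\label{eq:out}
q^n=\hat q(\tilde y^n)+O(\tau\delta),\qquad x^n=\hat x(\tilde y^n)+O(\delta).
\end{equation}
Let $|i|\le r$. By \eqref{eq:out} at level $n+i$, \eqref{eq:step} and
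\eqref{eq:cons}, the vector $q^{n+i}$ is the position component of
$\Theta_{i\tau}(\Psi(\tilde y^n))$ up to $O(\tau^{2r+1}+\tau\delta)$. The
difference formula has order $2r$, and so
\begin{equation}\label{eq:outp}
p^n=\hat p(\tilde y^n)+O(\tau^{2r}+\delta).
\end{equation}
The estimate \eqref{eq:main} follows from \eqref{eq:Hb}--\eqref{eq:outp} and
\eqref{eq:cons}. The two particular cases follow from Lemma~\ref{le:start}.
\end{proof}

\subsection{Error estimates}
On bounded time intervals, the splitting scheme has the same order as
Algorithm~\ref{al:strong}.

\begin{thm}\label{th:err}
Assume \eqref{eq:hyp} and \eqref{eq:conf}, let $(q,x)$ solve Problem~\ref{pb},
and let $T>0$. For small $\tau$ and $t_n\le T$, the iterates of
Algorithm~\ref{al:split} satisfy the following bounds.
\begin{itemize}
\item Any $r\ge1$, with the starting values \eqref{eq:start}:
\[
|q^n-q(t_n)|+|p^n-\dot q(t_n)|+|x^n-x(t_n)|\le C_T\,\tau^{2r}.
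\]
\item $r=1$ and $E$ quadratic in $x$, with $Q^n=q(t_n)$ and merely
$X_1^n=\chi(q_0)+O(\tau)$ for $n=-1,0$:
\[
|q^n-q(t_n)|+|p^n-\dot q(t_n)|\le C_T\,\tau^2,\qquad|x^n-x(t_n)|\le C_T\,\tau .
\]
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{le:start}, the starting values are $\delta$-admissible with
$\delta=C\tau^{2r}$ in the first case. In the second case, $y^0$ is as in
\eqref{eq:start} and $u^0$ differs from it by $O(\tau)$, so that $\delta=C\tau$
and $\nu=\tau$. In both cases $\nu\delta/\tau\to0$. Hence
Theorem~\ref{th:stab} and its proof cover $[0,T]$ for small $\tau$.

By \eqref{eq:step} and \eqref{eq:cons},
\[
\Psi(\tilde y^{n+1})=\Theta_\tau(\Psi(\tilde y^n))+O(\tau^{2r+1}+\tau\delta^2).
\]
By \eqref{eq:adm}, $\Psi(\tilde y^0)=(q_0,p_0)+O(\tau^{2r}+\tau\delta)$. The map
$\Theta_\tau$ has Lipschitz constant $1+C\tau$ on a compact neighborhood of
$\cK$. The discrete Gronwall lemma gives
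\[
|\Psi(\tilde y^n)-(q(t_n),\dot q(t_n))|\le C_T(\tau^{2r}+\tau\delta+\delta^2)
\le C_T\,\tau^{2r}.
\]
With \eqref{eq:out}, \eqref{eq:outp} and \eqref{eq:cons}, this proves all the
bounds except the one for $p^n$ in the second case. There $q=Q$ and
$p^n=\frac12(P^n+P^{n+1})$. Since $y^k-\tilde y^k=O(\tau\delta)$, we get from
\eqref{eq:step} and \eqref{eq:cons}
\[
p^n=\frac{\hat q\circ\varphi-\hat q\circ\varphi^{-1}}{2\tau}(\tilde y^n)+O(\tau\delta)
=\hat p(\tilde y^n)+O(\tau^2).\qedhere
\]
\end{proof}

\begin{remark}
In terms of the fictitious mass $\varepsilon=\tau^2/2$, the second case gives
the rates $O(\varepsilon)$ and $O(\sqrt\varepsilon)$. For the time-continuous
dynamics, these rates were proved in \cite{ALL} for $m=1$ and observed
numerically for $m>1$. Theorem~\ref{th:err} establishes them for the fully
discrete scheme and every $m$.
\end{remark}

By \eqref{eq:modeq}, the leading term of the residual $\hat g$ has the
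coefficient $|h_r|^{-1}=2(r^2/4)^r\kappa^{r-1}$. No other choice of the weights
improves this dependence on $\kappa$.

\begin{prop}
Let $h_1,\dots,h_r$ in \eqref{eq:lat} be any real numbers with $h_r\ne0$.
Suppose that \eqref{eq:lat} with $g^n=\mu X_1^n$ has no exponentially growing
solution for $\mu=1$ and for $\mu=1/\kappa$. Then
$|h_r|^{-1}\ge4^{-r}\kappa^{r-1}$.
\end{prop}

\begin{proof}
If $z\notin[0,4]$, the equation $\lambda+\lambda^{-1}=2-z$ has a root with
$|\lambda|>1$. For both values of $\mu$, the $r$ roots of
$z^r-\mu\sum_kh_kz^{r-k}$ therefore lie in $[0,4]$. Their sum is $\mu h_1$ and
their product is $\mu|h_r|$. Taking $\mu=1$ gives $h_1\le4r$. Taking
$\mu=1/\kappa$, the inequality of arithmetic and geometric means gives
$|h_r|/\kappa\le(h_1/(\kappa r))^r\le(4/\kappa)^r$.
\end{proof}

\section{An academic example}\label{se:ex}

For $r=2$ we have $z_1=3$, $\gamma_1=1/4$, $h_1=2$ and $h_2=-1/(2\kappa)$. With
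$q^n=Q^n+\tau Y^n/4$, the fourth-order scheme reads
\[
\left\{\begin{aligned}
Q^{n+1}&=2Q^n-Q^{n-1}-\tau^2f^n,&
Y^{n+1}&=-Y^n-Y^{n-1}-\tau f^n,\\
x^{n+1}&=2x^n-x^{n-1}-X_2^n-2g^n,\quad&
X_2^{n+1}&=2X_2^n-X_2^{n-1}+g^n/(2\kappa).
\end{aligned}\right.
\]
The roots in Lemma~\ref{le:spec} are $z=\mu\pm\sqrt{\mu^2-\mu/(2\kappa)}$. They
are distinct and lie in $(0,2)$ for all $\mu\in[1/\kappa,1]$. In contrast,
Algorithm~\ref{al:naive} is unstable for $\mu<4/5$.

Take $d=m=1$, $D=1$ and $E=\frac12\lambda q^2+\frac12\mu(x-\alpha q)^2$, so that
the exact frequency is $\sqrt\lambda$. A mode $e^{i\omega t_n}$ of
Algorithm~\ref{al:split} satisfies
\[
\omega^2\,\frac{s(z)}{\varrho(z)}=\lambda-\frac{\mu\alpha^2}{\mu h(z)-1},
\qquad z=2-2\cos(\omega\tau).
\]
Expanding the slow root gives
\[
\omega^2=\begin{cases}
\lambda+\big(\frac1{12}\lambda^2-\frac12\alpha^2\lambda\big)\tau^2+O(\tau^4),&r=1,\\[3pt]
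\lambda+\big(2\kappa\alpha^2\lambda^2-\frac{17}{720}\lambda^3\big)\tau^4+O(\tau^6),&r=2 .
\end{cases}
\]
The term $-\frac12\alpha^2\lambda\tau^2$ is the familiar frequency shift of the
Car--Parrinello method. The scheme with $r=2$ removes it without any further
evaluation of $\nabla E$.

The results of this paper are asymptotic as $\tau\to0$, and their constants are
not claimed to be uniform in the size of the system. We have not run molecular
simulations, so the gain at the step sizes used in practice remains to be
measured.

\begin{thebibliography}{99}

\bibitem{ANH} A.~Albaugh, A.~M.~N. Niklasson and T.~Head-Gordon. Accurate
classical polarization solution with no self-consistent field iterations.
\emph{J. Phys. Chem. Lett.} 8 (2017).

\bibitem{ALL} D.~An, L.~Lin and M.~Lindsey. Towards sharp error analysis of
extended Lagrangian molecular dynamics. arXiv:2010.07508.

\bibitem{AFG} M.~Annese, M.~A. Fern\'andez and L.~Gastaldi. Splitting schemes
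for a Lagrange multiplier formulation of FSI with immersed thin-walled
structure: stability and convergence analysis. arXiv:2007.04699.

\bibitem{BCZ} N.~Bastianello, R.~Carli and S.~Zampieri. Internal model-based
online optimization. \emph{IEEE Trans. Automat. Control} 69 (2024).

\bibitem{BS} F.~A. Bornemann and C.~Sch\"utte. A mathematical investigation of
the Car--Parrinello method. \emph{Numer. Math.} 78 (1998).

\bibitem{CP} R.~Car and M.~Parrinello. Unified approach for molecular dynamics
and density-functional theory. \emph{Phys. Rev. Lett.} 55 (1985).

\bibitem{CHS} C.~Carle, M.~Hochbruck and A.~Sturm. On leapfrog-Chebyshev
schemes. \emph{SIAM J. Numer. Anal.} 58 (2020).

\bibitem{F13} M.~A. Fern\'andez. Incremental displacement-correction schemes for
incompressible fluid-structure interaction. \emph{Numer. Math.} 123 (2013).

\bibitem{GL} V.~Gelfreich and L.~Lerman. Almost invariant elliptic manifold in a
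singularly perturbed Hamiltonian system. \emph{Nonlinearity} 15 (2002).

\bibitem{HL} E.~Hairer and C.~Lubich. Symmetric multistep methods over long
times. \emph{Numer. Math.} 97 (2004).

\bibitem{HLW} E.~Hairer, C.~Lubich and G.~Wanner. \emph{Geometric Numerical
Integration}. Second edition, Springer, 2006.

\bibitem{HH} J.~M. Herbert and M.~Head-Gordon. Accelerated, energy-conserving
Born--Oppenheimer molecular dynamics via Fock matrix extrapolation.
\emph{Phys. Chem. Chem. Phys.} 7 (2005).

\bibitem{Kolafa} J.~Kolafa. Time-reversible always stable predictor-corrector
method for molecular dynamics of polarizable molecules. \emph{J. Comput. Chem.}
25 (2004).

\bibitem{KW} K.~U. Kristiansen and C.~Wulff. Exponential estimates of symplectic
slow manifolds. \emph{J. Differential Equations} 261 (2016).

\bibitem{KKMP} T.~D. K\"uhne, M.~Krack, F.~R. Mohamed and M.~Parrinello.
Efficient and accurate Car--Parrinello-like approach to Born--Oppenheimer
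molecular dynamics. \emph{Phys. Rev. Lett.} 98 (2007).

\bibitem{LLS} L.~Lin, J.~Lu and S.~Shao. Analysis of the time reversible
Born--Oppenheimer molecular dynamics. \emph{Entropy} 16 (2014); arXiv:1306.3016.

\bibitem{Nenciu} G.~Nenciu. Linear adiabatic theory. Exponential estimates.
\emph{Comm. Math. Phys.} 152 (1993).

\bibitem{N08} A.~M.~N. Niklasson. Extended Born--Oppenheimer molecular dynamics.
\emph{Phys. Rev. Lett.} 100 (2008).

\bibitem{N17} A.~M.~N. Niklasson. Next generation extended Lagrangian first
principles molecular dynamics. \emph{J. Chem. Phys.} 147 (2017);
arXiv:1705.10845.

\bibitem{NTC} A.~M.~N. Niklasson, C.~J. Tymczak and M.~Challacombe.
Time-reversible Born--Oppenheimer molecular dynamics. \emph{Phys. Rev. Lett.} 97
(2006).

\bibitem{Odell} A.~Odell, A.~Delin, B.~Johansson, N.~Bock, M.~Challacombe and
A.~M.~N. Niklasson. Higher-order symplectic integration in Born--Oppenheimer
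molecular dynamics. \emph{J. Chem. Phys.} 131 (2009).

\bibitem{PF} P.~Pulay and G.~Fogarasi. Fock matrix dynamics. \emph{Chem. Phys.
Lett.} 386 (2004).

\bibitem{YS} V.~A. Yakubovich and V.~M. Starzhinskii. \emph{Linear Differential
Equations with Periodic Coefficients}. Wiley, 1975.

\end{thebibliography}

\end{document}
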